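# A two-cell calculation of second order topological Hochschild homology of the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dundas, Lindenstrauss and Richter that computes the ring $\mathrm{THH}^{[2]}_*(\mathbb Z_{(p)})$. Bökstedt's theorem for $\mathbb F_p$ shows that $\mathrm{THH}^{[2]}(\mathbb Z_{(p)})$ has two cells as a module over the group ring of $\mathbb{CP}^\infty$. It follows that its homotopy ring is a divided power algebra modulo its generator, which gives the torsion orders and the products at once. The same proof computes $\mathrm{THH}^{[2]}_*$ of the ring of integers of any number field.

## 1. Introduction

For a commutative ring $R$, let $\mathrm{THH}^{[2]}(R)$ be the tensor of the Eilenberg–Mac Lane spectrum $HR$ with the space $S^2$, formed in commutative ring spectra. We reprove the following result.

**Theorem 1** (Dundas–Lindenstrauss–Richter [5, Theorem 2.1]). *For every prime $p$ there is an isomorphism of graded $\mathbb Z_{(p)}$-algebras*
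$$\mathrm{THH}^{[2]}_*(\mathbb Z_{(p)})\cong \mathbb Z_{(p)}[x_1,x_2,\dots]/(p^nx_n,\ x_n^p-px_{n+1}\mid n\ge 1),\qquad |x_n|=2p^n.$$

**Previous work.** The proof in [5] starts from Bökstedt's calculation of the homotopy and mod $p$ homology of $\mathrm{THH}(\mathbb Z)$, and from the calculation of $\mathrm{THH}^{[2]}_*(\mathbb Z;\mathbb F_p)$ in [4]. A Tor spectral sequence and a four-part induction give the form of the products and lower bounds for the torsion orders. A second spectral sequence and a chain-level calculation of higher Bocksteins give the upper bounds.

Klang [7] obtained the additive structure by another route, using factorization homology and the description of $H\mathbb Z$ as an $E_2$-Thom spectrum. That method does not determine the products. I know of no proof of the full ring statement other than the one in [5].

**What is new.** For a domain $R$ of characteristic zero, write
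$$\Gamma_R[t]=\bigoplus_{m\ge0}R\cdot\frac{t^m}{m!}\ \subset\ \mathrm{Frac}(R)[t],\qquad |t|=2,$$
for the divided power algebra. We use the unit $1+p$ to construct a ring map
$$\Gamma_{\mathbb Z_{(p)}}[t]=H_*(\mathbb{CP}^\infty;\mathbb Z_{(p)})\longrightarrow \mathrm{THH}^{[2]}_*(\mathbb Z_{(p)}).$$
One cofibre sequence shows that this map is onto, with kernel the principal ideal $(t)$. Theorem 1 is a presentation of the quotient.

The only THH calculation we quote is $\mathrm{THH}_*(\mathbb F_p)=\mathbb F_p[\mu]$, and it serves only to count cells. The proof uses neither $\mathrm{THH}_*(\mathbb Z)$ nor any result of [4], [5] or [7]. It involves no spectral sequence calculation and no Bocksteins, and it is the same for all primes.

In [5], Theorem 1 is offered as a starting point for other rings of integers, and [6, §4] notes that their higher THH with unreduced coefficients was not known. Our argument settles the second order case.

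**Theorem 2.** *Let $\mathcal O$ be the ring of integers of a number field and let $\mathfrak D$ be its different over $\mathbb Z$. There is an isomorphism of graded $\mathcal O$-algebras*
$$\mathrm{THH}^{[2]}_*(\mathcal O)\cong\Gamma_{\mathcal O}[t]/(\mathfrak D\,t).$$
*In particular, the group in degree $2m>0$ is $\mathcal O/m\mathfrak D$, and the odd groups vanish.*

To my knowledge Theorem 2 is new for $\mathcal O\neq\mathbb Z$. Ordinary $\mathrm{THH}_*(\mathcal O)$ is due to Lindenstrauss and Madsen [9], and higher THH with residue field coefficients is computed in [4].

**Borrowed ideas.** The device of reaching the residue field by base change over a spherical monoid ring appears in Bhatt–Morrow–Scholze [2, §11] and Krause–Nikolaus [8, §3], who credit Bhatt, Lurie and Scholze. Krause and Nikolaus use it to compute ordinary THH of discrete valuation rings. As they do, we identify one unknown constant by comparison with Kähler differentials. The formula for the tensor of a group ring with a space is standard; compare [11].

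## 2. Background

We work in the $\infty$-category of $E_\infty$-rings, in which pushouts are relative tensor products. The sphere spectrum is $\mathbb S$, and an ordinary ring is identified with its Eilenberg–Mac Lane spectrum. Tensor products of spectra are derived. A spectrum is *$m$-connective* if its homotopy groups vanish below degree $m$.

Let $L_nB$ be the tensor of an $E_\infty$-ring $B$ with $S^n$, so that
$$\mathrm{Map}(L_nB,E)\simeq\mathrm{Map}(S^n,\mathrm{Map}(B,E)).$$
Then $L_1=\mathrm{THH}$, and we write $L=L_2=\mathrm{THH}^{[2]}$. The functor $L_n$ preserves pushouts, and $L_n\mathbb S=\mathbb S$. The maps $*\to S^n\to *$ give natural maps $B\to L_nB\to B$. Cutting a sphere into two hemispheres gives
$$L_{n+1}B\simeq B\otimes_{L_nB}B.\tag{1}$$

We use three standard facts.

**(B) Bökstedt periodicity** ([3]; see [8, Theorem 1.1 and Proposition 2.1]). For $k=\mathbb F_p$, and more generally for any finite field $k$, we have $\mathrm{THH}_*(k)=k[\mu]$ with $|\mu|=2$.

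**(G) Group rings** [1]. The functor $X\mapsto\mathbb S[X]=\Sigma^\infty_+\Omega^\infty X$ from connective spectra to $E_\infty$-rings is left adjoint to $gl_1$. It therefore preserves coproducts and tensors with spaces.

**(H) Lowest homotopy groups** [10, Corollary 7.2.1.23]. Let $A\to B$ be a map of connective $E_\infty$-rings and let $M$ be an $m$-connective $A$-module. Then $B\otimes_AM$ is $m$-connective, and its $\pi_m$ is the ordinary tensor product $\pi_0B\otimes_{\pi_0A}\pi_mM$.

The next lemma is also standard, but we include its proof.

**Lemma 3.** *Let $R$ be a localization of $\mathcal O$, where $\mathcal O$ is $\mathbb Z$ or the ring of integers of any number field.*

*(a) We have $\pi_*LR\cong R\otimes_{\mathcal O}\pi_*L\mathcal O$, and each $\pi_iLR$ is a finitely generated $R$-module.*

*(b) The spectrum $LR$ is connective, $\pi_0LR=R$, and $\pi_2LR\cong\Omega^1_{R/\mathbb Z}$. In particular, $\pi_2L\mathbb Z_{(p)}=0$.*

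*Proof.* (a) Since $S^2$ is connected, an $S^2$-family of maps $\mathcal O\to E$ inverts a given element if and only if the map at the base point does. By the universal property, $L$ therefore commutes with localization.

The spectrum $L\mathcal O$ is the realization of a simplicial spectrum whose terms are finite smash powers of $H\mathcal O$. These terms are connective, and their homotopy groups are finitely generated by Serre's finiteness theorem. The same then holds for the realization.

(b) Split $L_nR\simeq R\oplus I_n$, where $I_n$ is the fibre of $L_nR\to R$. Applying $R\otimes_{L_nR}-$ to $I_n\to L_nR\to R$ and using (1) gives
$$I_{n+1}\simeq\Sigma\,(R\otimes_{L_nR}I_n).$$
Now $I_0$ is connective, with $\pi_0I_0=J:=\ker(R\otimes_{\mathbb Z}R\to R)$. By (H), $I_1$ is $1$-connective with $\pi_1I_1=J/J^2=\Omega^1_{R/\mathbb Z}$. By (H) again, $I_2$ is $2$-connective with $\pi_2I_2=\Omega^1_{R/\mathbb Z}$. For $R=\mathbb Z_{(p)}$ we have $J=0$. ∎

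## 3. Proof of Theorem 1

Put $R=\mathbb Z_{(p)}$ and $k=\mathbb F_p$.

### Step 1. A map from the group ring of $\mathbb{CP}^\infty$

Let $G=\mathbb S[\mathbb Z]=\mathbb S[z^{\pm1}]$. Consider the augmentation $G\to\mathbb S$, which sends $z$ to $1$, and the $E_\infty$-map
$$G\to\pi_0G=\mathbb Z[z^{\pm1}]\to R,\qquad z\mapsto1+p.$$
As a $G$-module, $\mathbb S$ is the cofibre of $z-1\colon G\to G$. Hence
$$R\otimes_G\mathbb S\simeq R/p=k.$$

Define $A=R\otimes_GLG$. The maps $R\to LR$ and $LG\to LR$ agree on $G$ by naturality, so they give a map of $E_\infty$-$R$-algebras
$$f\colon A\to LR.$$

By (G), there are equivalences of $G$-algebras
$$LG\simeq\mathbb S[S^2_+\wedge\mathbb Z]\simeq\mathbb S[\mathbb Z\oplus\Sigma^2\mathbb Z]\simeq G\otimes_{\mathbb S}\Sigma^\infty_+\mathbb{CP}^\infty.$$
Thus $\pi_*A$ is the Pontryagin ring $H_*(\mathbb{CP}^\infty;R)$. This ring is dual to a polynomial algebra on a primitive class of degree $2$, so
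$$\pi_*A=\Gamma_R[t].$$

Now change base along $LG\to L\mathbb S=\mathbb S$. We have $A\otimes_{LG}\mathbb S\simeq R\otimes_G\mathbb S\simeq k$. This makes $k$ an $A$-algebra, by a map that is the quotient $R\to k$ on $\pi_0$. Since $L$ preserves pushouts,
$$LR\otimes_Ak\ \simeq\ LR\otimes_{LG}L\mathbb S\ \simeq\ L(R\otimes_G\mathbb S)\ \simeq\ Lk.\tag{2}$$

### Step 2. The $A$-module $LR$ has two cells

By (B), the $\mathrm{THH}(k)$-module $k$ is the cofibre of $\mu\colon\Sigma^2\mathrm{THH}(k)\to\mathrm{THH}(k)$. By (1), $Lk$ is then the cofibre of a map $\Sigma^2k\to k$. So $\pi_*Lk$ is $k$ in degrees $0$ and $3$, and is zero otherwise.

Let $C$ be the cofibre of $f$ in $A$-modules. By (2), $k\otimes_AC$ is the cofibre of the unit $k\to Lk$. Therefore
$$k\otimes_AC\simeq\Sigma^3k.$$

We lift this equivalence using Nakayama's lemma. Let $M$ be a nonzero connective $A$-module whose homotopy groups are finitely generated over $R$, and let $\pi_jM$ be its lowest nonzero group. By (H), the lowest nonzero group of $k\otimes_AM$ is
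$$\pi_j(k\otimes_AM)=\pi_jM/p\,\pi_jM\neq0.\tag{3}$$

By Lemma 3 this applies to $C$. So $C$ is $3$-connective and $\pi_3C$ maps onto $\pi_3(k\otimes_AC)$. Lift a generator of the latter group to an $A$-linear map $\Sigma^3A\to C$. The cofibre $M$ of this map is connective, has finitely generated homotopy groups, and satisfies $k\otimes_AM=0$. By (3), $M=0$, so $C\simeq\Sigma^3A$.

Rotating $A\to LR\to C$ gives a cofibre sequence of $A$-modules
$$\Sigma^2A\longrightarrow A\xrightarrow{\ f\ }LR.\tag{4}$$

### Step 3. The attaching map

The first map in (4) is $A$-linear, so it is multiplication by an element $ct\in\pi_2A$, where $c\in R$. The long exact sequence gives $\pi_2LR=R/c$. This group vanishes by Lemma 3(b), so $c$ is a unit.

Since $\Gamma_R[t]$ is a domain, multiplication by $ct$ is injective. The long exact sequence now shows that the ring map $f_*$ is onto, with kernel $(ct)=(t)$. Hence
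$$\mathrm{THH}^{[2]}_*(\mathbb Z_{(p)})\cong\Gamma_{\mathbb Z_{(p)}}[t]/(t)\tag{5}$$
as graded $\mathbb Z_{(p)}$-algebras.

### Step 4. Generators and relations

For $n\ge0$ put
$$e_n=\frac{p^n-1}{p-1},\qquad x_n=\frac{t^{p^n}}{p^{e_n}}\in\mathbb Q[t].$$
Then $x_0=t$, $|x_n|=2p^n$ and $x_n^p=px_{n+1}$.

If $m=\sum m_np^n$ with $0\le m_n<p$, Legendre's formula gives $v_p(m!)=\sum m_ne_n$. So $\prod x_n^{m_n}$ equals $t^m/m!$ times a unit of $R$. The monomials in the $x_n$ with all exponents less than $p$ therefore form an $R$-basis of $\Gamma_R[t]$.

The same monomials span $R[x_0,x_1,\dots]/(x_n^p-px_{n+1})$, because replacing $x_n^p$ by $px_{n+1}$ lowers the sum of the exponents. Hence
$$\Gamma_R[t]\cong R[x_0,x_1,\dots]/(x_n^p-px_{n+1}\mid n\ge0).$$
Setting $x_0=t=0$ gives
$$\Gamma_R[t]/(t)\cong R[x_1,x_2,\dots]/(px_1,\ x_n^p-px_{n+1}\mid n\ge1).$$
In this ring $px_1=0$ and $p^{n+1}x_{n+1}=p^nx_n^p$, so $p^nx_n=0$ for all $n\geq 1$. It is therefore the ring in Theorem 1, and (5) completes the proof. ∎

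## 4. Proof of Theorem 2

Let $R=\mathcal O_{\mathfrak p}$ be the localization at a nonzero prime, with uniformizer $\varpi$ and finite residue field $k$. Steps 1 and 2 apply unchanged with $\varpi$ in place of $p$. They give a map of $R$-algebras $f\colon A\to LR$ with $\pi_*A=\Gamma_R[t]$, and a cofibre sequence (4) whose first map is multiplication by some $ct$.

As in Step 3,
$$R/c\cong\pi_2LR\cong\Omega^1_{R/\mathbb Z}.$$
The annihilator of $\Omega^1_{R/\mathbb Z}$ is $\mathfrak DR$ [12, III, §7, Proposition 14]. Thus $cR=\mathfrak DR\neq0$, and multiplication by $ct$ is again injective. Using Lemma 3(a), we obtain isomorphisms of graded $\mathcal O_{\mathfrak p}$-algebras
$$(\pi_*L\mathcal O)_{\mathfrak p}\cong\Gamma_R[t]/(ct)=\big(\Gamma_{\mathcal O}[t]/(\mathfrak Dt)\big)_{\mathfrak p}.\tag{6}$$
Since $t\cdot t^{m-1}/(m-1)!=m\cdot t^m/m!$, the part of $\Gamma_{\mathcal O}[t]/(\mathfrak Dt)$ in degree $2m>0$ is $\mathcal O/m\mathfrak D$.

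Both $\pi_*L\mathcal O$ and $\Gamma_{\mathcal O}[t]/(\mathfrak Dt)$ therefore have the form $\mathcal O\oplus I$, where the positive-degree ideal $I$ is a torsion $\mathcal O$-module. A torsion module over a Dedekind domain is the direct sum of its localizations at the nonzero primes. The localization maps are multiplicative, so $I\cong\bigoplus_{\mathfrak p}I_{\mathfrak p}$ as nonunital graded $\mathcal O$-algebras. Taking the direct sum of the isomorphisms (6) in positive degrees, and the identity of $\mathcal O$ in degree zero, proves the theorem. ∎
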